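\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Normalizations of singular curves]{A short proof of the anabelian theorems for normalizations of singular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A singular curve is not determined by its tame fundamental group.
Murotani has shown that its normalization is, over various arithmetic fields and under suitable hypotheses.
The work lies in recovering the decomposition groups of the irreducible components.
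We show that, for this, it is enough to know the number of components of each finite covering up to a constant multiple of its degree, and that this information can be read off from first cohomology at a single prime.
This gives a short proof of all cases of Murotani's two main theorems.
Over generalized sub-$p$-adic fields, it also extends them to geometrically pro-$p$ fundamental groups.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Anabelian geometry asks how much of a scheme is visible in its \'etale or tame fundamental group.
A smooth hyperbolic curve over a finitely generated or $p$-adic field is essentially determined by this group (cf. Theorem \ref{smooth}).
A singular curve is not, since a unibranch singularity leaves no trace.
Das \cite{D} described the geometric fundamental group of a projective singular curve as a free product, and, starting from this description, Murotani \cite{Mu} proved that the \emph{normalization} of a singular curve can still be recovered.
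The purpose of the present paper is to give a short proof of these results.

For $\Box\in\{\circ,\bullet\}$, let $X_\Box$ be a projective curve, possibly singular or reducible, over a field $k_\Box$.
Let $U_\Box=X_\Box\setminus D_\Box$, where $D_\Box$ is a closed subscheme of the smooth locus, finite \'etale over $k_\Box$.
For a nonempty set of primes $\Sigma_\Box$, the geometrically pro-$\Sigma_\Box$ tame fundamental group $\Pi_\Box$ of $U_\Box$ is an extension
\[1\longrightarrow\Delta_\Box\longrightarrow\Pi_\Box\longrightarrow G_{k_\Box}\longrightarrow1.\]
Throughout, we are given an isomorphism of profinite groups
\[\phi:\Pi_\circ\stackrel{\sim}{\to}\Pi_\bullet\quad\text{with}\quad\phi(\Delta_\circ)=\Delta_\bullet.\]
We say that $\phi$ is \emph{over $k$} if $k_\circ=k_\bullet=k$ and $\phi$ induces the identity of $G_k$.
A superscript $\nu$ denotes normalization.
A \emph{geometric component} is a connected component of the normalization over an algebraic closure (see \S\ref{NC} for further conventions).

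\begin{theorem}[cf. {\cite[Theorem 1]{Mu}}]\label{A}
Suppose that $D_\circ$ and $D_\bullet$ are empty, that all geometric components of $X_\circ$ and $X_\bullet$ have genus $\geq2$, and that $\Sigma_\circ$ and $\Sigma_\bullet$ are infinite.
Then $\Sigma_\circ=\Sigma_\bullet=:\Sigma$, and we have the following.
\begin{enumerate}
\item[(i)] If $k_\circ$, $k_\bullet$ are finite and $\Sigma$ is cofinite, then $X_\circ^\nu\simeq X_\bullet^\nu$ as schemes.
\item[(ii)] Let $\phi$ be over an infinite finitely generated field $k$ of characteristic $p>0$.
If $\Sigma$ is cofinite, $p\notin\Sigma$, and no geometric component of $X_\circ$ is isotrivial, then $X_\circ^\nu$ and $X_\bullet^\nu$ become $k$-isomorphic once their components are replaced by suitable Frobenius twists.
\item[(iii)] Let $k_\circ$, $k_\bullet$ be perfections of infinite finitely generated fields of positive characteristic.
If $\Sigma$ is cofinite and contains neither characteristic, and no geometric component of $X_\circ$ is isotrivial, then $X_\circ^\nu\simeq X_\bullet^\nu$ as schemes.
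\item[(iv)] If $k_\circ$, $k_\bullet$ are {\rm(a)} both finite over $\Q_p$ for some $p\in\Sigma$, or {\rm(b)} both finitely generated over $\Q$, then $X_\circ^\nu\simeq X_\bullet^\nu$ as schemes.
\item[(v)] If $\phi$ is over a generalized sub-$p$-adic field $k$ and $p\in\Sigma$, then $X_\circ^\nu\simeq X_\bullet^\nu$ as $k$-schemes.
\end{enumerate}
\end{theorem}

The second theorem allows $D_\Box$ to be nonempty.
Its part (ii) is stronger than in \cite{Mu}, where $\Sigma_\circ$ and $\Sigma_\bullet$ are required to be infinite.

\begin{theorem}[cf. {\cite[Theorem 2]{Mu}}]\label{B}\leavevmode
\begin{enumerate}
\item[(i)] Let $k_\circ$, $k_\bullet$ be finite and $\Sigma_\circ$, $\Sigma_\bullet$ cofinite.
If no geometric component of $U_\circ$ or $U_\bullet$ has type $(0,0)$, $(0,1)$ or $(1,0)$, then $U_\circ^\nu\simeq U_\bullet^\nu$ as schemes.
\item[(ii)] Let $\phi$ be over a generalized sub-$p$-adic field $k$, with $p\in\Sigma_\circ\cap\Sigma_\bullet$.
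If all geometric components of $U_\circ$ and $U_\bullet$ are hyperbolic, then $U_\circ^\nu\simeq U_\bullet^\nu$ as $k$-schemes.
\end{enumerate}
\end{theorem}

These statements contain the anabelian theorems for smooth curves, which we quote, as \cite{Mu} does.
What has to be proved is that $\phi$ matches the decomposition groups of the components.
The proof in \cite{Mu}, the only earlier one known to us, first reconstructs several numerical invariants of the curve and a free quotient of $\Delta$.
This uses $H^2$, the Kurosh subgroup theorem and a series of extremal problems over coverings, together with a reconstruction of the Frobenius element or Hodge--Tate theory for Theorem \ref{B}.
It then reconstructs the sets of components of all coverings, and the maps between these sets.
We replace these steps by two observations.
\begin{enumerate}
\item Let $n(H)$ be the number of components of the covering given by an open subgroup $H\subset\Delta$.
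A nonzero character $f:H\to\F_l$ is nontrivial on exactly
\[w(f)=\frac{l\,n(H)-n(\Ker f)}{l-1}\]
components.
This expression does not change if a constant multiple of the index is added to $n$.
So $n$ is needed only up to such a term, and that much follows from a dimension count in $H^1$.
\item If $H$ is normal in $\Pi$ and $w(f)=1$, then the component which carries $f$ has stabilizer $\{\sigma\in\Pi\mid w(f+\sigma f)\leq1\}$.
By compactness, these stabilizers determine the decomposition groups.
The maps between sets of components, whose reconstruction in \cite{Mu} uses infinitely many primes, are never needed.
\end{enumerate}

Several ingredients are borrowed.
Detecting a component by the cyclic coverings supported on it, and comparing two such coverings by adding their classes, is an idea of Mochizuki \cite[\S1]{Mo1}, also used in \cite[Proposition 1.3]{Mu}.
The consequences of the Hurwitz formula in \S\ref{proj} and \S\ref{subp}, and the use of weights in \S\ref{fin}, occur inside the proofs of \cite[Propositions 1.2, 4.1 and 3.5]{Mu}; we derive them directly.
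Extracting invariants from the determinant of $H^1$ goes back to \cite[\S3]{Ta} and \cite[\S2]{Mo3}.
For related criteria in the setting of stable curves, where the nodes carry inertia, see \cite[\S1]{Mo3} and \cite[Proposition 3.6]{Por}.
No result of \cite{Mu} or \cite{D} is assumed.

In \S\ref{crit}, we turn the two observations into a criterion valid over any field.
We verify it for projective curves in \S\ref{proj}, which gives Theorem \ref{A}.
We verify it over finite fields in \S\ref{fin} and over generalized sub-$p$-adic fields in \S\ref{subp}, which gives Theorem \ref{B}.

\setcounter{section}{-1}
\section{Notations and conventions}\label{NC}

\noindent{\bf Fields and groups:}
For a field $k$, we fix an algebraic closure $\bar k$ and put $G_k=\mathrm{Aut}(\bar k/k)$.
A field is \emph{generalized sub-$p$-adic} if it embeds in a finitely generated extension of $W(\overline{\F}_p)[1/p]$.
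A set of primes is \emph{cofinite} if it omits only finitely many primes.
For a profinite group $H$ and $\Lambda\in\{\F_l,\Q_l\}$, $H^1(H,\Lambda)$ is the space of continuous homomorphisms $H\to\Lambda$.

\medskip
\noindent{\bf Curves:}
A \emph{curve} over $k$ is a scheme $U=X\setminus D$, where $X$ is projective, geometrically reduced and geometrically connected of dimension one, and $D$ is a closed subscheme of its smooth locus, finite \'etale over $k$.
The points of $D(\bar k)$ are the \emph{cusps}.
Given $\Sigma$, we write $\Delta_U$ for the maximal pro-$\Sigma$ quotient of $\pi_1^{\mathrm t}(U_{\bar k})$, and $\Pi_U=\pi_1^{\mathrm t}(U)/\Ker(\pi_1^{\mathrm t}(U_{\bar k})\to\Delta_U)$.
Universal homeomorphisms do not change fundamental groups \cite[IX, 4.10]{SGA}, so a separable closure would give the same groups as $\bar k$.

A \emph{component} of $U$ is a connected component $C$ of $U^\nu$.
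It is a curve over its field of constants $k_C$, which is finite separable over $k$.
The components of $U_{\bar k}$ are the geometric components of $U$.
Such a component $Z$ has \emph{type} $(g_Z,r_Z)$ if it has $r_Z$ cusps and its smooth compactification $Z^{\mathrm c}$ has genus $g_Z$.
It is \emph{hyperbolic} if $2g_Z-2+r_Z>0$, and \emph{isotrivial} if it is defined over a finite field.

In characteristic $p$, the \emph{Frobenius twist} $C^{(m)}$ is the normalization of $C\otimes_{k,\mathrm{Fr}^m}k$.
Since $k_C/k$ is separable, twisting over $k_C$ gives the same $k$-scheme.
If $C$ is smooth, as is automatic outside Theorem \ref{A}(ii), this is the usual twist.
In general, $C^{(m)}$ is smooth for large $m$, and the relative Frobenius $C\to C^{(m)}$ is a universal homeomorphism over $k_C$.
(Hence Theorem \ref{A}(ii) cannot hold for non-smooth $C$ unless twists are normalized.)

\medskip
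\noindent{\bf Known results for smooth curves:}

\begin{Thm}\label{smooth}
Suppose that $U_\circ$ and $U_\bullet$ are smooth and hyperbolic.
\begin{enumerate}
\item[(a)] {\rm\cite[Theorem D]{ST}} If $k_\circ$, $k_\bullet$ are finite and $\Sigma_\circ$, $\Sigma_\bullet$ are cofinite, then $U_\circ\simeq U_\bullet$ as schemes.
\item[(b)] {\rm\cite[Theorems A and B]{Ts}} Let both curves be projective of characteristic $p>0$, with $U_\circ$ not isotrivial, and let $\Sigma_\circ=\Sigma_\bullet$ be cofinite and not contain $p$.
If $\phi$ is over an infinite finitely generated field $k$, then suitable Frobenius twists of $U_\circ$ and $U_\bullet$ are $k$-isomorphic.
If $k_\circ$, $k_\bullet$ are perfections of infinite finitely generated fields, then $U_\circ\simeq U_\bullet$ as schemes.
\item[(c)] {\rm\cite[Theorem D]{MT}} If $k_\circ$, $k_\bullet$ are finite over $\Q_p$, and $\Sigma_\circ=\Sigma_\bullet$ contains $p$ and another prime, then $U_\circ\simeq U_\bullet$ as schemes.
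\item[(d)] {\rm\cite[Theorem 4.12]{Mo2}} If $\phi$ is over a generalized sub-$p$-adic field $k$ and $p\in\Sigma_\circ\cap\Sigma_\bullet$, then $U_\circ\simeq U_\bullet$ as $k$-schemes.
\end{enumerate}
\end{Thm}

\section{Decomposition groups and the number of irreducible components}\label{crit}

Let $U$ be a curve over $k$, put $\Delta=\Delta_U$ and $\Pi=\Pi_U$, and let $l\in\Sigma$ be invertible in $k$.
An open subgroup $H\subset\Delta$ corresponds to a covering $U_H\to U_{\bar k}$, which is a curve over $\bar k$ with $\Delta_{U_H}=H$.
With $\nu:U_H^\nu\to U_H$ its normalization, we write
\begin{itemize}
\item $I(H)$ for the set of components of $U_H$, and $n(H)=|I(H)|$;
\item $g(H)=\sum_{Z\in I(H)}g_Z$ and $r(H)=\sum_{Z\in I(H)}r_Z$;
\item $s(H)=\sum_{y\in U_H}(|\nu^{-1}(y)|-1)$ and $\delta(H)=1-n(H)+s(H)$.
\end{itemize}
We begin with two standard facts.

\begin{Prop}\label{basic}\leavevmode
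\begin{enumerate}
\item[(i)] For each component $C$ of $U$, the natural map $\Pi_C\to\Pi$ is injective, and $\Pi_C\cap\Delta=\Delta_C=\Delta_Z$ for a geometric component $Z$ above $C$.
\item[(ii)] For $\Lambda\in\{\F_l,\Q_l\}$, the restriction map
\[H^1(H,\Lambda)\longrightarrow\bigoplus_{Z\in I(H)}H^1(Z,\Lambda)\]
is surjective.
Its kernel has dimension $\delta(H)$ and is naturally a quotient of $\bigoplus_y\Lambda^{\nu^{-1}(y)}/\Lambda$, where $y$ runs over the singular points of $U_H$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) As $C$ is normal, the normalization $Z\to C\otimes_{k_C}\bar k$ is a universal homeomorphism, so $\Delta_C=\Delta_Z$.
As $G_{k_C}\to G_k$ is injective, it remains to see that $\Delta_Z\to\Delta$ is injective.
Take a tame Galois covering of $Z$ whose group $Q$ is a finite $\Sigma$-group, and the trivial $Q$-torsor on every other geometric component.
Trivialize the fibres at the finitely many points lying over singular points of $U_{\bar k}$, and use these trivializations to identify the fibres over the same singular point.
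This is a descent datum along the normalization map, and it is effective \cite[IX, 4.7]{SGA}.
So our covering is the pull-back of a tame $Q$-torsor on $U_{\bar k}$.
Thus every finite quotient of $\Delta_Z$ factors through $\Delta$.

(ii) We have $H^1(H,\Lambda)=H^1(U_H,\Lambda)$.
Take the cohomology of $0\to\Lambda\to\nu_*\Lambda\to\mathcal S\to0$, where $\mathcal S$ is the skyscraper sheaf with stalks $\Lambda^{\nu^{-1}(y)}/\Lambda$.
The three spaces $H^0$ have dimensions $1$, $n(H)$ and $s(H)$, and $H^1(U_H,\mathcal S)=0$.
\end{proof}

The subgroup $\Pi_C\subset\Pi$, defined up to conjugacy, is the \emph{decomposition group} of $C$.
Let $\mathcal N$ be the set of open subgroups of $\Delta$ which are normal in $\Pi$.
It is a basis of neighbourhoods of $1$ in $\Delta$.
For $N\in\mathcal N$, pulling back the Galois covering of $U$ with group $\Pi/N$ to $U^\nu$ gives an isomorphism of $\Pi$-sets
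\begin{equation}\label{orbits}
I(N)\simeq\coprod_C\Pi/\Pi_CN.
\end{equation}

\begin{Def}
For numerical functions $u,v$ on the set of open subgroups of $\Delta$, we write $u\equiv v$ if there is a constant $c$ such that $u(H)-v(H)=c\cdot(\Delta:H)$ for all $H$.
\end{Def}

Normalization commutes with \'etale base change, so $s\equiv0$.
The tame Hurwitz formula, summed over the components, gives $2g-2n+r\equiv0$.
Hence
\begin{equation}\label{cong}
1-\delta\equiv n,\qquad 2g+r\equiv2n.
\end{equation}

From now on, we use $\phi$ to identify $\Delta_\circ\subset\Pi_\circ$ and $\Delta_\bullet\subset\Pi_\bullet$ with a single pair $\Delta\subset\Pi$.
Subscripts $\circ$ and $\bullet$ indicate the curve from which an object is formed.

\begin{Thm}\label{key}
Let $l\in\Sigma_\circ\cap\Sigma_\bullet$ be invertible in $k_\circ$ and $k_\bullet$, and suppose that neither curve has a geometric component of type $(0,0)$ or $(0,1)$.
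If $n_\circ\equiv n_\bullet$, then there is a bijection $C\mapsto C'$ from the components of $U_\circ$ to those of $U_\bullet$ such that $\Pi_C$ is conjugate to $\Pi_{C'}$.
\end{Thm}

\begin{proof}
Consider either curve, and let $N\in\mathcal N$.
For $f\in H^1(N,\F_l)$, put
\[\supp f=\{Z\in I(N)\mid f|_Z\neq0\},\qquad w(f)=|\supp f|.\]
If $f\neq0$, the cyclic covering $U_{\Ker f}\to U_N$ has one component above each $Z\in\supp f$, and $l$ components above every other $Z$.
Therefore
\[(l-1)\,w(f)=l\,n(N)-n(\Ker f).\]
Since $(\Delta:\Ker f)=l\,(\Delta:N)$ and $n_\circ\equiv n_\bullet$, we obtain $w_\circ=w_\bullet$.

Every $Z\in I(N)$ covers a geometric component of the curve, so $g_Z\geq1$ or $r_Z\geq2$.
Hence $H^1(Z,\F_l)\neq0$, and Proposition \ref{basic}(ii) provides an $f$ with $\supp f=\{Z\}$.
For any such $f$ and any $\sigma\in\Pi$, the conjugate $\sigma f$ has support $\{\sigma Z\}$.
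So $w(f+\sigma f)$ is at most $1$ if $\sigma Z=Z$, and equals $2$ otherwise.
The stabilizers of the elements of $I(N)$ are therefore exactly the sets
\[\{\sigma\in\Pi\mid w(f+\sigma f)\leq1\},\qquad\text{where }w(f)=1.\]
In particular, they are the same for the two curves.

Fix a component $C$ of $U_\circ$.
By \eqref{orbits} and what we have just shown, the set
\[E_N=\{(C',\sigma)\in\pi_0(U_\bullet^\nu)\times\Pi\mid\Pi_CN=\sigma\Pi_{C'}\sigma^{-1}N\}\]
is nonempty for each $N\in\mathcal N$.
It is closed, and it shrinks with $N$.
By compactness, some $(C',\sigma)$ lies in every $E_N$.
Intersecting over $N$ gives $\Pi_C=\sigma\Pi_{C'}\sigma^{-1}$.
By symmetry, the two curves have the same conjugacy classes of decomposition groups.

Finally, distinct components $C_1,C_2$ of one curve give distinct classes.
Indeed, write $\Pi_{C_1}\cap\Delta=\Delta_Z$ and take $f\in H^1(\Delta,\F_l)$ with support $\{Z\}$.
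Then $f$ is nonzero on $\Pi_{C_1}\cap\Delta$, but vanishes on all $\Pi$-conjugates of $\Pi_{C_2}\cap\Delta$.
\end{proof}

\begin{Rem}\label{pairs}
We call $(C,C')$ a \emph{matched pair}.
For suitable base points, $\phi$ restricts to an isomorphism $\Pi_C\simeq\Pi_{C'}$ carrying $\Delta_C$ onto $\Delta_{C'}$.
If $\phi$ is over $k$, the two groups have the same image $G_K$ in $G_k$.
The base points then identify both $k_C$ and $k_{C'}$ with the extension $K$ of $k$, and the restriction of $\phi$ is over $K$.
Each class of fields in Theorem \ref{smooth} is closed under finite extensions.
So that theorem applies to matched pairs of smooth hyperbolic curves, and isomorphisms $C\simeq C'$ for all matched pairs combine to an isomorphism $U_\circ^\nu\simeq U_\bullet^\nu$.
\end{Rem}

\section{Projective singular curves over various fields}\label{proj}

\begin{Prop}\label{nproj}
If $D_\circ$ and $D_\bullet$ are empty, and some $l\in\Sigma_\circ\cap\Sigma_\bullet$ is invertible in $k_\circ$ and $k_\bullet$, then $n_\circ\equiv n_\bullet$.
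\end{Prop}

\begin{proof}
The function $b(H)=\dim H^1(H,\F_l)$ depends only on $\Delta$.
For either curve $r=0$, so Proposition \ref{basic}(ii) and \eqref{cong} give $b-1=2g-(1-\delta)\equiv2n-n=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We first show that $\Sigma_\Box$ is the set of primes dividing the order of $\Delta$.
Let $Z$ be a geometric component of $X_\Box$, so that $\Delta_Z\subset\Delta$.
Every $l\in\Sigma_\Box$ invertible in $k_\Box$ divides the order of $\Delta_Z$, since $H^1(Z,\F_l)\neq0$.
Suppose that $\Sigma_\Box$ contains the characteristic $p$.
By Raynaud \cite[Th\'eor\`eme 4.3.1]{R} (cf. \cite[Lemma 1.9]{Ta}), a smooth projective curve of genus $\geq2$ over $\bar k_\Box$ has, for every large prime $l$, a cyclic \'etale covering of degree $l$ with positive $p$-rank.
Taking $l$ in the infinite set $\Sigma_\Box$, we find an open subgroup of $\Delta_Z$ with quotient $\Z/p\Z$.
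Thus $\Sigma_\circ=\Sigma_\bullet$.

Now Proposition \ref{nproj} and Theorem \ref{key} apply, and by Remark \ref{pairs} it suffices to treat a matched pair $(C,C')$.
Assertions (i), (iv)(a) and (v) follow from parts (a), (c) and (d) of Theorem \ref{smooth}, respectively.

For (ii), replace $C$ and $C'$ by smooth Frobenius twists.
This affects neither their fundamental groups over $G_K$, nor their geometric genera, nor isotriviality.
Then apply Theorem \ref{smooth}(b).

For (iii), Theorem \ref{smooth}(b) applies once the characteristics agree.
They do because, as noted in \cite{Mu}, the cohomological $l$-dimension of $G_{k_\Box}$ is at most $1$ if $l$ is the characteristic, and is $1+\operatorname{tr.deg}k_\Box\geq2$ otherwise \cite[6.5.10, 6.5.14]{NSW}.

For (iv)(b), we use the theorem of Neukirch--Uchida and Pop \cite{Pop}: every isomorphism between the absolute Galois groups of two finitely generated extensions of $\Q$ is induced by an isomorphism of their algebraic closures carrying one field onto the other.
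So we may assume that $\phi$ is over $k=k_\circ$.
This field is generalized sub-$p$-adic for every $p$, and (v) applies.
\end{proof}

\section{Non-projective singular curves over finite fields}\label{fin}

We first recall the Galois action on $H^1$ for a curve $U$ over a perfect field $k$.
Let $H\subset\Delta$ be open, and put $P=HM$ for a small open normal subgroup $M\subset\Pi$.
Then $P\cap\Delta=H$, so $P$ defines a model of $U_H$ over a finite extension of $k$ with absolute Galois group $P/H$.
The Galois action on $V=H^1(H,\Q_l)$ is given by conjugation.

If $M$ is small enough, $P/H$ fixes all components and cusps of $U_H$, and all points of $U_H^\nu$ above singular points.
By Proposition \ref{basic}(ii) and the residue sequence of each $Z\subset Z^{\mathrm c}$, the $P$-module $V$ then has a filtration whose graded pieces, starting with the submodule, are
\begin{equation}\label{graded}
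\Q_l^{\,\delta(H)},\qquad\bigoplus_{Z\in I(H)}H^1(Z^{\mathrm c},\Q_l),\qquad\Q_l(-1)^{t(H)},
\end{equation}
where $t(H)=\sum_Z\max(r_Z-1,0)$.
Given $H$, we always take $M$ small enough for both $U_\circ$ and $U_\bullet$.

\begin{Prop}\label{nfin}
If $k_\circ$ and $k_\bullet$ are finite, and some $l\in\Sigma_\circ\cap\Sigma_\bullet$ is invertible in both, then $n_\circ\equiv n_\bullet$.
\end{Prop}

\begin{proof}
The last two pieces of \eqref{graded} have Frobenius weights $1$ (by Weil) and $2$, so they contain no nonzero invariant vector.
Hence $\delta_\circ(H)=\dim V^P=\delta_\bullet(H)$.
Now use \eqref{cong}.
\end{proof}

Theorem \ref{B}(i) allows one non-hyperbolic type.
We treat it by looking at the growth of coinvariants, in the manner of \cite[Proposition 2.5]{ST}.

\begin{Prop}\label{torus}
If $U_\circ$ and $U_\bullet$ are smooth of type $(0,2)$ over finite fields, and $\Sigma_\circ$, $\Sigma_\bullet$ are cofinite, then $U_\circ\simeq U_\bullet$ as schemes.
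\end{Prop}

\begin{proof}
A curve of type $(0,2)$ over $\F_q$ is the complement in $\mathbb P^1$ of two rational points or of one point of degree two.
Put $a=q$ in the first case and $a=-q$ in the second.
As $\mathrm{PGL}_2(\F_q)$ is transitive on the divisors of each kind, $a$ determines the scheme.
Frobenius acts on $\Delta\simeq\prod_{l\in\Sigma,\,l\nmid q}\Z_l$ as multiplication by $a$.
So the coinvariants of $\Delta$ under the subgroup of index $m$ of $\Pi/\Delta\simeq\hat\Z$ have order equal to the $\Sigma$-part of $|a^m-1|$.
Hence
\[\rho_m=|a_\circ^m-1|\,/\,|a_\bullet^m-1|\]
is a unit at every prime of $\Sigma_\circ\cap\Sigma_\bullet$.

Take $m=j!+1$ and let $j\to\infty$.
At each of the finitely many other primes $l$, the number $a_\Box^m-1$ converges in $\Z_l$ to $a_\Box-1$ or to $-1$, so its valuation is eventually constant.
Thus $\rho_m$ is eventually constant.
This forces $|a_\circ|=|a_\bullet|=q$, and the constant is then $\lim\rho_m=1$.
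Since $m$ is odd and $q^m-1\neq q^m+1$, we get $a_\circ=a_\bullet$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(i)]
By Proposition \ref{nfin}, Theorem \ref{key} and Remark \ref{pairs}, it suffices to treat a matched pair $(C,C')$.
Each of the two curves is either of type $(0,2)$ or hyperbolic, according as $\Delta_C\simeq\Delta_{C'}$ is abelian or not.
Apply Proposition \ref{torus} in the first case and Theorem \ref{smooth}(a) in the second.
\end{proof}

\section{Non-projective singular curves over generalized sub-\texorpdfstring{$p$}{p}-adic fields}\label{subp}

\begin{Prop}\label{nsubp}
Let $\phi$ be over a field $k$ of characteristic zero.
If the cyclotomic character $\chi:G_k\to\Z_l^\times$ has infinite image for some $l\in\Sigma_\circ\cap\Sigma_\bullet$, then $n_\circ\equiv n_\bullet$.
\end{Prop}

\begin{proof}
By \eqref{graded} and the Weil pairing, $P/H$ acts on $\det V$ through $\chi^{-g(H)-t(H)}$.
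Since $\chi$ has infinite order on $P/H$, the function $g+t$ is the same for the two curves.
So is $\dim V=2g+t+\delta$, and hence so is $g+\delta$.
By \eqref{cong} we have $r\equiv2-2(g+\delta)$, so $r_\circ\equiv r_\bullet$.

The covering defined by a nonzero $f\in H^1(H,\F_l)$ is unramified at all cusps if and only if $r(\Ker f)=l\,r(H)$.
As $r_\circ\equiv r_\bullet$, the subspace of unramified classes in $H^1(H,\F_l)$ is the same for the two curves.
By Proposition \ref{basic}(ii), its dimension is $2g(H)+\delta(H)$.
Therefore $\delta=2(g+\delta)-(2g+\delta)$ is the same for the two curves.
Now use \eqref{cong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(ii)]
In a finitely generated extension of $W(\overline{\F}_p)[1/p]$, the algebraic elements form a finite extension, which contains only finitely many $p$-power roots of unity.
Every finite extension of $k$ embeds in such a field, so the $p$-adic cyclotomic character of $k$ has infinite image.
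By Proposition \ref{nsubp}, Theorem \ref{key} applies with $l=p$.
We conclude by Remark \ref{pairs} and Theorem \ref{smooth}(d).
\end{proof}

\end{document}
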